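# A short proof of the classification of amplified graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers, Ruiz and Sørensen classified the C\*-algebras of amplified graphs with finitely many vertices. The central step is that passing to the transitive closure does not change the algebra. We prove this by writing down one homomorphism and its inverse, with no graph moves, no induction and no uniqueness theorem. We then recover the transitive closure from the largest ideals that omit a vertex projection. The proof also covers graphs with countably many vertices.

## 1. The theorem

All graphs are directed and countable, and all ideals are closed and two-sided. For vertices of a graph $G$, write $v\succ w$ if there is a path of positive length from $v$ to $w$. Write $v\succeq w$ if $v\succ w$ or $v=w$.

A graph is *amplified* if the number of edges from any vertex to any vertex is zero or infinite. Such a graph is determined up to isomorphism by its adjacency relation. On the vertex set $G^0$, let $\overline G$ be the amplified graph with the same adjacency relation as $G$. Let $\overline{\mathtt tG}$ be the amplified graph with adjacency relation $\succ$.

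We recall the two invariants used in [ERS]. A point $P$ of the primitive ideal space $\operatorname{Prim}A$ is *locally closed* if, for some ideal $J$,

$$\{P\}=\{Q\in\operatorname{Prim}A:\ Q\supseteq P,\ Q\not\supseteq J\}.\tag{1}$$

The corresponding simple subquotient is $A[P]=(J+P)/P$. Put

$$\tau(P)=\begin{cases}\ \ \,\operatorname{rank}K_0(A[P])&\text{if }K_0(A[P])_+=K_0(A[P]),\\ -\operatorname{rank}K_0(A[P])&\text{otherwise.}\end{cases}$$

The *tempered primitive ideal space* $\operatorname{Prim}^\tau(A)$ is $\operatorname{Prim}A$ together with the function $\tau$ on its locally closed points. Its isomorphisms are the homeomorphisms that preserve $\tau$. When $\operatorname{Prim}A$ is finite, every point is locally closed, and this is the definition in [ERS].

An isomorphism of *ideal-related K-theory*, $FK(A)\cong FK(B)$, is a homeomorphism of the primitive ideal spaces together with isomorphisms between the $K$-groups of corresponding subquotients. These must respect the order on $K_0$ and the six-term exact sequences.

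**Theorem.** *For countable graphs $G$ and $F$, the following are equivalent.*

- (i) $\overline{\mathtt tG}\cong\overline{\mathtt tF}$.
- (ii) $C^*(\overline{\mathtt tG})\cong C^*(\overline{\mathtt tF})$.
- (iii) $C^*(\overline G)\cong C^*(\overline F)$.
- (iv) $C^*(\overline G)\otimes\mathbb K\cong C^*(\overline F)\otimes\mathbb K$.
- (v) $\operatorname{Prim}^\tau(C^*(\overline G))\cong\operatorname{Prim}^\tau(C^*(\overline F))$.
- (vi) $FK(C^*(\overline G))\cong FK(C^*(\overline F))$.

*Moreover, every isomorphism in* (v) *is induced by an isomorphism in* (iii).

### Previous results

For finitely many vertices, this is the main theorem of Eilers, Ruiz and Sørensen [ERS, Theorems 1.1 and 5.7], together with their lifting result [ERS, Proposition 5.9]. Its core is the isomorphism

$$C^*(\overline{\mathtt tG})\cong C^*(\overline G).\tag{$*$}$$

Their proof of $(*)$ has four stages:

1. Add edges past a finite emitter, using the gauge-invariant uniqueness theorem.
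2. Reduce the case of an infinite emitter to this one by out-splitting and out-amalgamation.
3. Iterate along a path, adding and then removing auxiliary edges.
4. Repeat the resulting move for each pair of vertices.

This move has been revisited several times. Sørensen [S] derived it from more basic moves. Ruiz and Tomforde [RT] carried it over to Leavitt path algebras. Brownlowe, Carlsen and Whittaker [BCW] realised it by an orbit equivalence of boundary path spaces. Most recently, de Castro, Hajac, Lowiel and Pacheco [CHLP, §6] considerably shortened the edge-adding step using their functorial treatment of graph moves, and deduced $(*)$ again for finitely many vertices.

For countably many vertices, Eilers, Ruiz and Sims [ERSi] proved a different classification: the algebra *together with its gauge action* determines $\overline G$ itself.

### What is new

**A one-step proof of $(*)$.** Formula (4) below adds all the missing edges at once and comes with an explicit inverse. Checking it requires only the defining relations. It replaces all four stages above, and it needs neither a calculus of moves nor path spaces or groupoids.

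Making room by reindexing infinitely many parallel edges is an idea from [ERS, Lemma 3.1], and it also underlies the orbit equivalence in [BCW]. The new point is to keep one copy of the graph fixed and to give each of its paths a private supply of spare edges. The substitutions then do not interfere with one another, so nothing has to be iterated.

**A direct converse.** As in [ERS, §5], we recover the strongly connected components, their order and their sizes. We do this from the single equivalence (5) below. We need neither the general classification of ideals in graph algebras [BHRS] nor an analysis of the lattice of hereditary sets.

**No finiteness hypothesis.** To my knowledge, $(*)$ and the theorem are new for graphs with infinitely many vertices.

## 2. Standard facts

In an amplified graph $E$, every vertex is a sink or an infinite emitter, so the Cuntz–Krieger sum relation never applies. Writing $e$ for the generator usually called $s_e$, we see that $C^*(E)$ is the universal C\*-algebra generated by mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $e$ ($e\in E^1$) such that

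$$p_{s(e)}\,e=e,\qquad e^*f=\delta_{e,f}\,p_{r(e)}.\tag{2}$$

A path $\mu$ also denotes the product of its edges, and the path of length zero at $v$ denotes $p_v$. Then $\mu^*\mu=p_{r(\mu)}$ and $\mu\mu^*\le p_{s(\mu)}$, and the elements $\mu\nu^*$ span a dense subspace of $C^*(E)$.

Beyond elementary C\*-algebra theory and K-theory, we use three textbook results, all of which also underlie the proof in [ERS]. None is needed in Section 3.

**(U)** *If $E$ is amplified, then every $p_v$ is nonzero, and a $*$-homomorphism on $C^*(E)$ that kills no $p_v$ is injective.* This is the Cuntz–Krieger uniqueness theorem [DT1, Corollary 2.12]. It applies because a parallel edge gives every cycle an exit.

**(K)** *If $E$ is amplified, then $K_0(C^*(E))$ is free abelian with basis $\{[p_v]:v\in E^0\}$.* See [DT2, Theorem 3.1] and [T, Theorem 2.2].

**(B)** *If a projection $p$ generates a separable C\*-algebra $D$ as an ideal, then $pDp$ and $D$ are stably isomorphic, and so have isomorphic ordered $K_0$-groups.* See [B].

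## 3. Passing to the transitive closure

**Proposition 1.** *For every countable graph $G$, there is an isomorphism $C^*(\overline{\mathtt tG})\to C^*(\overline G)$ that sends $p_v$ to $p_v$ for every vertex $v$.*

*Proof.* Start with a copy of $\overline G$, called the *base*. Let $\alpha$ range over the countably many paths of positive length in the base.

- Form a graph $E$ from the base by adding, for each $\alpha$, edges $a_{\alpha,1},a_{\alpha,2},\dots$ parallel to the first edge of $\alpha$.
- Form a graph $T$ from $E$ by adding, for each $\alpha$, one edge $c_\alpha$ from $s(\alpha)$ to $r(\alpha)$.

Then $E\cong\overline G$. Also $T\cong\overline{\mathtt tG}$, because there are infinitely many $\alpha$ from $u$ to $w$ whenever $u\succ w$. Both isomorphisms fix the vertices, so it suffices to compare $C^*(T)$ with $C^*(E)$.

Fix $\alpha$ and drop it from the notation. Write $\alpha=e\mu$, where $e$ is an edge from $u$ to $v$ and $\mu$ is a path from $v$ to $w$, possibly of length zero. Let $q=\mu\mu^*\le p_v$. In both algebras, cut each $a_n$ into two pieces:

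$$x_n=a_n(p_v-q),\qquad y_n=a_nq\qquad(n\ge1).$$

In $C^*(T)$, put also $y_0=c\mu^*$. Then $a_n=x_n+y_n$ and $c=y_0\mu$. By (2), for all indices for which these elements are defined,

$$x_m^*x_n=\delta_{m,n}(p_v-q),\qquad y_m^*y_n=\delta_{m,n}\,q,\qquad x_m^*y_n=0.\tag{3}$$

So the extra edge $c$ merely adds one term to the sequence $(y_n)$, and a shift will absorb it. Define $\varphi\colon C^*(T)\to C^*(E)$ and $\psi\colon C^*(E)\to C^*(T)$ by fixing all generators of the base and setting, for all $\alpha$ simultaneously,

$$\boxed{\ \varphi(a_n)=x_n+y_{n+1},\qquad\varphi(c)=y_1\mu,\qquad\psi(a_n)=x_n+y_{n-1}\qquad(n\ge1).\ }\tag{4}$$

*The maps exist.* We check the relations (2). Every right-hand side in (4) is unchanged by left multiplication by $p_u$. For a fixed $\alpha$, (3) gives

$$\varphi(a_m)^*\varphi(a_n)=\delta_{m,n}\,p_v,\qquad\psi(a_m)^*\psi(a_n)=\delta_{m,n}\,p_v,$$

$$\varphi(a_n)^*\varphi(c)=0,\qquad\varphi(c)^*\varphi(c)=\mu^*q\mu=p_w.$$

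Every term in (4) is a product that begins with one of the edges added for $\alpha$. Distinct edges have orthogonal ranges. Hence the images belonging to $\alpha$ have ranges orthogonal to those of the images belonging to any other path, and to those of the base edges. This verifies (2).

*The maps are mutually inverse.* Both fix $\mu$ and $q$, because $\mu$ lies in the base. Note that $x_nq=0$ and $y_nq=y_n$. Multiply the formulas for $\varphi(a_n)$ and $\psi(a_n)$ on the right by $p_v-q$ and by $q$, and multiply the formula for $\varphi(c)$ on the right by $\mu^*$. This gives

$$\varphi(x_n)=x_n,\qquad\psi(x_n)=x_n,\qquad\varphi(y_{n-1})=y_n,\qquad\psi(y_n)=y_{n-1}\qquad(n\ge1).$$

Since $a_n=x_n+y_n$ and $c=y_0\mu$, both composites fix every generator. ∎

The argument is purely algebraic, so it also proves the analogue of $(*)$ for Leavitt path algebras over any commutative unital ring.

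## 4. Reading the graph from the invariant

**Proposition 2.** *Let $E$ be an amplified graph and $A=C^*(E)$. There is a map $v\mapsto P_v$ from $E^0$ onto the set of locally closed points of $\operatorname{Prim}A$ such that:*

- (a) *$P_w\subseteq P_v$ if and only if $v\succeq w$;*
- (b) *$|\tau(P_v)|$ is the number of vertices $w$ with $P_w=P_v$;*
- (c) *$\tau(P_v)>0$ if and only if $v\succ v$.*

*Proof.* For $S\subseteq E^0$, let $E_S$ be the amplified subgraph consisting of $S$ and all edges with both ends in $S$. For an ideal $I$, let $S(I)=\{v:p_v\notin I\}$. If $u\succeq v$ and $v\in S(I)$, then $u\in S(I)$, because $p_v=\mu^*p_u\mu$ for any path $\mu$ from $u$ to $v$.

*Step 1: every ideal $I$ is generated by its vertex projections.* All generators outside $E_{S(I)}$ lie in $I$, since $e=p_{s(e)}ep_{r(e)}$. So the canonical map $C^*(E_{S(I)})\to A/I$ is onto, and by (U) it is an isomorphism. The same holds for the ideal $I'\subseteq I$ generated by the vertex projections in $I$, and $S(I')=S(I)$. Hence $A/I'\to A/I$ is injective, so $I'=I$.

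In particular, $\operatorname{Prim}A$ is finite when $E^0$ is finite.

*Step 2: the largest ideal omitting $p_v$.* Let $S_v=\{u:u\succeq v\}$. An edge with range in $S_v$ also has its source in $S_v$. Therefore, sending all generators outside $E_{S_v}$ to zero respects (2) and defines a surjection $A\to C^*(E_{S_v})$. Let $P_v$ be its kernel, so that $S(P_v)=S_v$. By Step 1, $I\subseteq P_v$ if and only if $S_v\subseteq S(I)$. That is,

$$I\subseteq P_v\iff p_v\notin I.\tag{5}$$

Taking $I=P_w$ gives (a).

Every ideal is an intersection of primitive ideals, so some primitive ideal contains $P_v$ and omits $p_v$. By (5), any such ideal equals $P_v$. Thus $P_v$ is primitive and satisfies (1), with $J$ the ideal generated by $p_v$.

Conversely, suppose that $P$ and $J$ satisfy (1). By Step 1, some $p_v$ lies in $J\setminus P$. Then $P_v\supseteq P$ by (5), and $P_v\not\supseteq J$. So $P=P_v$.

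*Step 3: the value of $\tau$.* Let $C=\{w:v\succeq w\succeq v\}$. By (a), this is the set of $w$ with $P_w=P_v$. By Step 2, $A[P_v]$ is the ideal generated by $p_v$ in $C^*(E_{S_v})$. By (U), we may regard $C^*(E_C)$ as a subalgebra of $C^*(E_{S_v})$.

A path in $E_{S_v}$ that starts at $v$ stays in $C$. Compressing the spanning elements $\mu\nu^*$ by $p_v$ therefore gives

$$p_v\,A[P_v]\,p_v=p_v\,C^*(E_C)\,p_v.$$

The projection $p_v$ also generates $C^*(E_C)$ as an ideal, because $v$ has a path in $E_C$ to every vertex of $C$. By (B), $A[P_v]$ and $C^*(E_C)$ have isomorphic ordered $K_0$-groups. By (K), these have rank $|C|$, which proves (b).

If $v\not\succ v$, then $E_C$ is a single vertex with no edges. So $C^*(E_C)=\mathbb C$ and $\tau(P_v)=-1$.

If $v\succ v$, then every $w\in C$ is the starting point of a closed path $\mu$ of positive length in $E_C$. Replace its first edge by a different parallel edge to get a second closed path $\nu$. Then $p_w-\mu\mu^*-\nu\nu^*$ is a projection with class $-[p_w]$. By (K), the positive cone is the whole group, so $\tau(P_v)>0$. This proves (c). ∎

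## 5. Proof of the theorem

The implications (i)⇒(ii) and (iii)⇒(iv) are trivial, and Proposition 1 gives (ii)⇒(iii). Tensoring with $\mathbb K$ preserves primitive ideal spaces, the ordered $K$-theory of subquotients and the six-term sequences, so (iv)⇒(vi). The definition of $\tau$ gives (vi)⇒(v).

For (v)⇒(i), let $h\colon\operatorname{Prim}C^*(\overline G)\to\operatorname{Prim}C^*(\overline F)$ be a homeomorphism preserving $\tau$. It matches the locally closed points of the two spaces. It also preserves and reflects inclusion, since $P\subseteq Q$ means that $Q$ lies in the closure of $\{P\}$.

By Proposition 2(b), the vertices lying over a locally closed point $P$ and those lying over $h(P)$ form countable sets of the same size. So there is a bijection $\theta\colon G^0\to F^0$ with

$$h(P_v)=P_{\theta(v)}\qquad(v\in G^0).$$

Then $v\succ w$ if and only if $\theta(v)\succ\theta(w)$. This follows from Proposition 2(a) when $v\ne w$, and from Proposition 2(c) when $v=w$. Hence $\theta$ extends to an isomorphism $\overline{\mathtt tG}\cong\overline{\mathtt tF}$, which is (i).

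It remains to lift $h$. This graph isomorphism and Proposition 1 give an isomorphism $\Theta\colon C^*(\overline G)\to C^*(\overline F)$ with $\Theta(p_v)=p_{\theta(v)}$. For every primitive ideal $Q$ of $C^*(\overline G)$, (5) gives

$$p_v\notin Q\iff Q\subseteq P_v\iff h(Q)\subseteq P_{\theta(v)}\iff p_{\theta(v)}\notin h(Q).$$

So $\Theta(Q)$ and $h(Q)$ contain the same vertex projections, and they are equal by Step 1 of Proposition 2. Thus $\Theta$ induces $h$. ∎
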